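\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lp}{\mathbb{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ic}{\mathbf{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathbf{1}}

\title{Exact minimax risk for the nonparametric estimation of the fragmentation kernel from a sample of cell sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a population of cells that grow linearly and split in two at a constant rate. The aim is to estimate the density $h$ of the division ratio from the sizes of $n$ cells. For a sample from the stationary size distribution, we prove that the minimax quadratic risk over a Sobolev ball of smoothness $\beta>0$ and radius $L$ is equivalent to $L^2\big(\pi/(2\sqrt3\log n)\big)^{2\beta}$. One explicit estimator attains this constant for all $\beta$ and $L$. It uses neither the growth speed nor the division rate, and it requires no boundary condition on $h$. The constant comes from the conformal map of the lens $\{|y|<1,\ |1-y|<1\}$. The result extends to cells sampled from a finite branching population at a time of order $\log n$.
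\end{abstract}

\section{Introduction}

We work with the size-structured population of Hoang, Pham Ngoc, Rivoirard and Tran \cite{HPRT}. Each cell grows at speed $\alpha>0$ and divides at rate $R>0$. A mother of size $x$ leaves daughters of sizes $\gamma x$ and $(1-\gamma)x$, where $\gamma$ has a density $h$ on $[0,1]$ with $h(y)=h(1-y)$. The kernel $h$ describes how unequally a cell shares its content, a question that arises in the study of cellular aging. The genealogy is not observed. The data are the sizes of $n$ cells, modelled in \cite{HPRT} as an i.i.d. sample from the stationary size density $N$.

In \cite{HPRT}, the function $g(u)=e^uh(e^u)$ is estimated by Fourier deconvolution with a bandwidth $\ell$. Let $M^*$ be the characteristic function of the logarithm of the size. The main statistical result \cite[Theorem 2]{HPRT} bounds the risk by a squared bias plus
\[
\frac Cn\int_{|\xi|\le1/\ell}\frac{1+\xi^2}{|M^*(\xi)|^{2}}\,d\xi .
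\]
It assumes that $R/\alpha$ is known, that $h$ has smoothness larger than $3$, and that $h$, $h'$ and $h''$ vanish at $0$. The error on $h$ is controlled with the weight $y(1-y)$, and no lower bound is given. A polynomial rate is deduced in \cite[Proposition 7]{HPRT} under the additional hypothesis that $|M^*|$ is equivalent to a negative power of $|\xi|$. That hypothesis never holds, because $M^*$ decays exponentially (Proposition~\ref{prop:mellin} below).

The density $N$ is the law of the exponential functional of a compound Poisson process. The Mellin transforms of such laws are well understood, see Maulik and Zwart \cite{MZ} and Patie and Savov \cite{PS}. The closest statistical work is that of Belomestny and Panov \cite{BP}, who recover the L\'evy density of a subordinator from its exponential functional. Assuming an exponential lower bound on the Mellin transform, they obtain the rate $(\log n)^{-2\beta}$ for a weighted quadratic loss. They also give a lower bound of this order, over a class of L\'evy triplets with no symmetry constraint. Logarithmic rates were obtained with Legendre projections by Pham Ngoc \cite{PN} for the Hausdorff moment problem, and by Rebafka and Roueff \cite{RR} for mixtures of exponentials. None of these works identifies the minimax constant. For the pure fragmentation equation, Doumic, Escobedo and Tournus \cite{DET} give a Mellin reconstruction formula and point out that the problem appears to be severely ill-posed.

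When the rate is logarithmic, gaining a constant factor in the risk amounts to raising $n$ to a power, so the constant matters. Exact constants are known for additive deconvolution with a known supersmooth noise, see Efromovich \cite{Ef} and Butucea and Tsybakov \cite{BT}. The present problem is nonlinear, and the support and the symmetry of $h$ both enter the answer. We prove that over a Sobolev ball
\[
\inf_{\check h}\sup_h\E\|\check h-h\|_2^2\sim L^2\Big(\frac{\pi}{2\sqrt3\,\log n}\Big)^{2\beta},
\]
and we construct an estimator that attains this value adaptively. We also dispense with the two approximations left unquantified in \cite{HPRT}, namely the large population limit and stationarity. As in \cite{BT}, the bias dominates and two hypotheses suffice for the lower bound. The new ingredients are a nearly parametric estimator of the moments of $h$ up to a growing order, and a sharp analysis of what these moments reveal about a symmetric function.

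Section~\ref{sec:model} presents the model and the sampling schemes. Section~\ref{sec:est} defines the estimator and states the results, and Section~\ref{sec:conc} concludes. The proofs are in the Appendix.

\paragraph{Notation:} A \emph{kernel} is a probability density on $[0,1]$ that is symmetric about $1/2$. We set $\lambda=2R/\alpha$ and $f^*(\xi)=\int f(x)e^{\ic x\xi}dx$. The orthonormal Legendre polynomials of $\Lp^2[0,1]$ are denoted by $\varphi_k$, so that $\sup_{[0,1]}|\varphi_k|=\sqrt{2k+1}$. The orthogonal projection on polynomials of degree at most $m$ is $\Pi_m$. The total variation distance is $d_{TV}$, and $d_H(f_1,f_2)=\|\sqrt{f_1}-\sqrt{f_2}\|_2$ is the Hellinger distance.

\section{Microscopic model}\label{sec:model}

Let $V_t$ be the set of cells alive at time $t$ and $x_i(t)$ their sizes. Let $Y^x$ be the Markov process that starts at $x$, grows at speed $\alpha$, and is multiplied at rate $2R$ by independent factors of density $h$. Denote its semigroup by $P_t$. For a single ancestor of size $x$, the many-to-one formula and the formula for forks (see \cite{BDMT}) read
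\begin{align}
\E\sum_{i\in V_t}f(x_i(t))&=e^{Rt}P_tf(x),\label{eq:m1}\\
\E\Big|\sum_{i\in V_t}f(x_i(t))\Big|^2&=e^{Rt}P_t|f|^2(x)+2R\int_0^te^{Ru+2R(t-u)}\,P_uJ_{t-u}(x)\,du,\label{eq:m2}
\end{align}
where $J_u(x)=\Re\int_0^1P_uf(yx)\overline{P_uf((1-y)x)}\,h(y)dy$. The second formula is obtained by sorting pairs of distinct cells according to the division time of their last common ancestor.

Let $G_t$ be the product of the factors met before time $t$. By time reversal, $Y^x_t$ has the law of $\alpha\int_0^tG_udu+G_tx$. Hence the stationary law of $Y$ is that of
\begin{equation}\label{eq:perp}
X=\alpha\int_0^\infty G_u\,du=\frac1\lambda\sum_{k\ge0}\gamma_1\cdots\gamma_kE_k,\qquad\text{and}\qquad X\overset{d}{=}\gamma X+E/\lambda .
\end{equation}
Here the $\gamma$'s have density $h$, the $E$'s are standard exponential variables, and all are independent. The last identity characterizes the law of $X$. It is the integrated form of the equation
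\[
\alpha N'(x)+2RN(x)=2R\int_x^\infty N(y)h\Big(\frac xy\Big)\frac{dy}y,\qquad N(0)=0,
\]
which defines $N$ in \cite{HPRT}. So $X$ has density $N$.

We consider two sampling schemes. The first is the one of \cite{HPRT}, and it is in force unless otherwise stated.
\begin{itemize}
\item[(S)] $X_1,\dots,X_n$ are i.i.d. with density $N$.
\item[(P)] The population starts from $K\ge1$ cells with deterministic sizes at most $x_0$. Then $X_1,\dots,X_n$ are the sizes of $n$ cells drawn uniformly, with replacement, from $V_t$.
\end{itemize}

\section{Estimation of the division kernel}\label{sec:est}

\subsection{Estimation procedure and assumptions}

\subsubsection{Principle}
The procedure has three steps. We first estimate the Mellin transform of $h$ at complex points. We then integrate it along circles to estimate the moments $\mu_j=\int_0^1y^jh(y)dy$. Finally, we recover the Legendre coefficients of $h$ from these moments by Tikhonov regularization.

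\subsubsection{Assumptions on $h$}
For the risk bound we only assume that $h$ belongs to the set $\mathcal H(B)$ of kernels with $\|h\|_2\le B$. For the minimax results, we define for $\beta>0$
\[
|f|_\beta^2=\inf\Big\{\frac1{2\pi}\int_\R|\xi|^{2\beta}|F^*(\xi)|^2d\xi\ :\ F\in\Lp^2(\R),\ F=f\text{ on }[0,1]\Big\}.
\]
If $\beta$ is an integer, then $|f|_\beta^2=\int_0^1|f^{(\beta)}|^2$. To see this, extend $f$ by its Taylor polynomials of degree $\beta-1$ at the endpoints and cut off at distance $A$, which costs $O(1/A)$.

\begin{definition}
For an integer $r\ge0$, let $b_r$ be the kernel proportional to $y^r(1-y)^r$. The class $\mathcal S_r(\beta,L)$ consists of the kernels $h$ such that $|h-b_r|_\beta\le L$.
\end{definition}
For $r=0$ and integer $\beta$, this is the usual ball $\int_0^1|h^{(\beta)}|^2\le L^2$. The other values of $r$ serve to show that the boundary conditions of \cite{HPRT} do not make the problem easier.

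\subsubsection{Mellin transformation}
Set $\M(s)=\int_0^\infty x^sN(x)dx$ and $H(s)=\int_0^1y^sh(y)dy$, so that $M^*(\xi)=\M(\ic\xi)$.

\begin{proposition}\label{prop:mellin}
Let $h\in\mathcal H(B)$.\\
(i) For $\Re s>0$, $\lambda(1-H(s))\M(s)=s\M(s-1)$. In particular $\M(1)=2/\lambda$.\\
(ii) For $\Re s\ge0$,
\begin{equation}\label{eq:prod}
\frac{\lambda^s\M(s)}{\Gamma(s+1)}=\prod_{k\ge1}\frac{1-H(s+k)}{1-H(k)},
\end{equation}
and the modulus of this product lies between $e^{-4B\sqrt{|s|}}$ and $e^{4B\sqrt{|s|}}$.\\
(iii) If $\int_0^1h(y)dy/y<\infty$, as is assumed in \cite{HPRT}, then $|M^*(\xi)|\sim c_h|\xi|^{1/2}e^{-\pi|\xi|/2}$ as $|\xi|\to\infty$, with $c_h>0$.
\end{proposition}
The recursion in (i) and the product \eqref{eq:prod} are special cases of known formulas \cite{MZ,PS}. We need the uniform bound in (ii), and Appendix~\ref{app:mellin} contains a short proof of the whole statement.

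\subsubsection{Estimators of $g$ and $h$}
Let $\widehat\M(s)=n^{-1}\sum_{i=1}^nX_i^s$. For $\Re s\ge2$, let $\widehat H(s)$ be the point of the closed unit disc nearest to
\[
1-\frac{s\,\widehat\M(1)\,\widehat\M(s-1)}{2\,\widehat\M(s)},
\]
with $\widehat H(s)=0$ if the denominator vanishes. Similar ratios are used in \cite{BP,HPRT}.

The direct estimator $\widehat H(j)$ of $\mu_j$ involves a variance factor of order $4^j$. We use instead the symmetry of $h$, which gives $\mu_j=\sum_k(-1)^k\binom jkH(k)$, and we write this sum as a N\"orlund--Rice integral \cite{FS}. Let $\mathcal C_j$ be the positively oriented circle with centre $j+5/2$ and radius $j$. Set $\hat\mu_0=1$ and, for $j\ge1$,
\begin{equation}\label{eq:muhat}
\hat\mu_j=1-\frac j2+\binom j2\widehat H(2)+\frac1{2\pi\ic}\oint_{\mathcal C_j}Q_j(s)\widehat H(s)ds,\qquad Q_j(s)=\frac{(-1)^j\,j!}{s(s-1)\cdots(s-j)} .
\end{equation}
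These numbers are real, by conjugation symmetry.

\begin{proposition}\label{prop:mom}
There is $C=C(B)$ such that $\E(\hat\mu_j-\mu_j)^2\le Ce^{C\sqrt j}/n$ for all $h\in\mathcal H(B)$, $j\geq0$ and $n\ge1$.
\end{proposition}

\begin{definition}\label{def:est}
Let $J=\lceil(\log n)^{3/2}\rceil$ and $e_j(y)=(y^j+(1-y)^j)/2$. Let $\tilde h$ be the minimizer over $f\in\Lp^2[0,1]$ of
\[
\sum_{j=0}^J\big(\hat\mu_j-\langle e_j,f\rangle\big)^2+\frac1n\|f\|_2^2 .
\]
Let $\hat\theta_k$ be $\langle\tilde h,\varphi_k\rangle$ truncated to $[-\sqrt{2k+1},\sqrt{2k+1}]$. The estimators of $h$ and $g$ are
\[
\hat h_{n,m}=\sum_{k=0}^m\hat\theta_k\varphi_k,\qquad \hat g_{n,m}(u)=e^u\,\hat h_{n,m}(e^u),\quad u<0 .
\]
\end{definition}
The function $\hat h_{n,m}$ is symmetric. It does not involve $\alpha$ or $R$, and it is unchanged when all the sizes are multiplied by a constant.

\subsection{Study of the quadratic risk}

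\subsubsection{Relation between the risks for $h$ and $g$}
If $f$ is symmetric on $[0,1]$, then
\begin{equation}\label{eq:gh}
\int_{-\infty}^0\big(e^uf(e^u)\big)^2du=\int_0^1f(y)^2\,y\,dy=\frac12\|f\|_2^2 .
\end{equation}
Thus $\|\hat g_{n,m}-g\|_2^2=\frac12\|\hat h_{n,m}-h\|_2^2$, and it is enough to study $\hat h_{n,m}$.

\subsubsection{Risk bound and exact minimax risk}
For $n\ge3$, set
\[
m_n^*=\frac{\sqrt3}{\pi}\log n,\qquad\eps_n=(\log n)^{-1/10}.
\]

\begin{theorem}\label{th:upper}
There are an absolute constant $c>0$ and a constant $C=C(B)$ such that, for all $h\in\mathcal H(B)$, $n\ge3$, $\eps\in[\eps_n,1)$ and $m\le(1-\eps)m_n^*$,
\[
\E\|\hat h_{n,m}-h\|_2^2\le\|h-\Pi_mh\|_2^2+Cn^{-c\eps^2}.
\]
\end{theorem}

We now take $m_n=\lfloor(1-\eps_n)m_n^*\rfloor$, which depends on $n$ only. Our main result is the following.

\begin{theorem}\label{th:main}
For all $\beta>0$, $L>0$ and $r\ge0$, as $n\to\infty$,
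\[
\inf_{\check h}\sup_{h\in\mathcal S_r(\beta,L)}\E\|\check h-h\|_2^2\ \sim\sup_{h\in\mathcal S_r(\beta,L)}\E\|\hat h_{n,m_n}-h\|_2^2\ \sim\ L^2\Big(\frac{\pi}{2\sqrt3\,\log n}\Big)^{2\beta}.
\]
The infimum is over all estimators, including those that use $\alpha$, $R$, $\beta$, $L$ and $r$. For the estimation of $g$ in $\Lp^2(\R_-)$, the same statement holds with $\hat g_{n,m_n}$ and with $L^2/2$ in place of $L^2$. These equivalents are unchanged if the suprema are restricted to $\mathcal C^\infty$ kernels with $h^{(k)}(0)=0$ for $k<r$.
\end{theorem}

For $r\ge3$, the last kernels satisfy Assumption~1 of \cite{HPRT}. So no estimator has a polynomial rate over these balls, even under that assumption.

\begin{remark}
The value $m_n^*$ is a sharp threshold. If any estimator satisfied the bound of Theorem~\ref{th:upper} with $m\sim(1+\eps)m_n^*$ for some $\eps>0$, then Lemma~\ref{lem:bias} below would contradict Theorem~\ref{th:main}. Polynomial rates do hold for kernels that are analytic in a neighbourhood of $[0,1]$, such as the two test densities of \cite{HPRT}. For these kernels $\|h-\Pi_mh\|_2$ decays geometrically, so Theorem~\ref{th:upper} with $\eps=1/2$ and $m=\lfloor m_n^*/2\rfloor$ gives a risk $O(n^{-a})$ for some $a=a(h)>0$.
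\end{remark}

\begin{remark}
The constant can be read as follows. Proposition~\ref{prop:mom} lets us integrate against $h$, with an error close to $n^{-1/2}$, the functions that are bounded and holomorphic in the disc $|y|<1$. By symmetry the same is true for the disc $|1-y|<1$, and hence for the lens where the two discs overlap. The conformal map of this lens onto the strip $|\Im z|<\pi/2$ has derivative $2\sqrt3$ at $y=1/2$, which is its minimum on $(0,1)$. In the strip, frequencies up to $(\log n)/\pi$ can be recovered.
\end{remark}

\subsubsection{Sampling from a finite population}
In the next statement, $K$, $t$ and the initial sizes may depend on $n$, while $\alpha$, $R$ and $x_0$ are fixed.

\begin{theorem}\label{th:pop}
Consider the scheme (P) and the same estimators.\\
(i) If $n\le\min(Ke^{Rt},e^{2Rt})$, then Theorem~\ref{th:upper} holds with $C=C(B,\lambda x_0)$, and so does the upper bound in Theorem~\ref{th:main}.\\
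(ii) If $Rt\ge10\log n$, then all the conclusions of Theorem~\ref{th:main} hold.
\end{theorem}
With a single ancestor, (i) allows $n$ to be as large as the expected size of the population.

\section{Conclusion}\label{sec:conc}
A sample of $n$ sizes determines the Legendre coefficients of the kernel up to the order $(\sqrt3/\pi)\log n$ and no further. This fixes the minimax risk on the whole Sobolev scale, constant included. For the scheme (P), we have not proved a matching lower bound when $Rt<10\log n$. In that range the dependence between related cells might carry additional information. The results are asymptotic, and we have not studied the behaviour of the estimator numerically.

\appendix
\bigskip
\noindent{\LARGE\bf Appendix}

\medskip\noindent
Changing the units of size and time, we assume that $\alpha=2R=\lambda=1$. The constants $C,c>0$ may change from line to line. We write $\sigma=\Re s$, and $v(s)$ stands for any bound of the form $Ce^{C\sqrt{|s|}}\,\Gamma(2\sigma+1)$.

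\section{Proof of Propositions \ref{prop:mellin} and \ref{prop:mom}}\label{app:mellin}

\begin{proof}[Proof of Proposition \ref{prop:mellin}]
(i) By \eqref{eq:perp} and Minkowski's inequality, $X$ has moments of all orders. Moreover $N\le1$, so $\M$ is finite for $\sigma>-1$. For $a>0$, an integration by parts gives $\E(a+E)^s-a^s=s\E(a+E)^{s-1}$. Taking $a=\gamma X$ proves the recursion, without using the symmetry of $h$. The symmetry gives $H(1)=1/2$, hence $\M(1)=2$.

(ii) The function $D(s)=\M(s)/\Gamma(s+1)$ satisfies $D(0)=1$ and $D(s)=(1-H(s+1))D(s+1)$. Hence
\[
D(s)=\frac{D(s+l)}{D(l)}\prod_{k=1}^l\frac{1-H(s+k)}{1-H(k)} .
\]
Let $Z_l$ have density $x^lN(x)/\M(l)$. Since $H(l)\to0$, (i) shows that $\E(Z_l/l)^j\to1$ as $l\to\infty$ for every integer $j\ge1$. So $Z_l/l\to1$ in probability with bounded moments, and $\M(s+l)/\M(l)=\E Z_l^s\sim l^s$. Since also $\Gamma(s+l+1)/\Gamma(l+1)\sim l^s$, we obtain \eqref{eq:prod}.

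For $k\ge1$ we have $|H(s+k)|\le1/2$, and $z\mapsto\log(1-z)$ is $2$-Lipschitz on $|z|\le1/2$. Using $|1-y^s|\le\min(2,|s\log y|)$, $y|\log y|\le1-y$ and the Cauchy--Schwarz inequality, we get
\[
\sum_{k\ge1}|H(s+k)-H(k)|\le\int_0^1h(y)\frac{y|1-y^s|}{1-y}dy\le\int_0^1h(y)\min\Big(\frac2{1-y},|s|\Big)dy\le2B\sqrt{|s|}.
\]
This proves the bounds.

(iii) By symmetry, $\sum_kH(k)\le\int_0^1h(y)dy/(1-y)<\infty$. By the Riemann--Lebesgue lemma and dominated convergence, $D(\ic\xi)\to\prod_k(1-H(k))^{-1}$. We conclude with $|\Gamma(1+\ic\xi)|^2=\pi\xi/\sinh(\pi\xi)$.
\end{proof}

To treat both sampling schemes together, we isolate the only property of the sample that is used. We suppose that there are an event $\mathcal A$ and a number $\kappa\ge1$ such that
\begin{equation}\label{eq:F}
\E\big[\id_{\mathcal A}|\widehat\M(s)-\M(s)|^2\big]\le\kappa\,v(s)/n\qquad\text{for }\sigma\ge1 .
\end{equation}
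Under (S), this holds with $\kappa=1$ and $\Pp(\mathcal A)=1$, because the variance is at most $\M(2\sigma)/n$.

\begin{proof}[Proof of Proposition \ref{prop:mom}]
We show that \eqref{eq:F} implies
\begin{equation}\label{eq:momA}
\E\big[\id_{\mathcal A}(\hat\mu_j-\mu_j)^2\big]\le C\kappa\,e^{C\sqrt j}/n .
\end{equation}

\noindent\textit{Step 1.} Let $\sigma\ge2$, and let $\Delta$ be the largest of the relative errors $|\widehat\M/\M-1|$ at the points $1$, $s-1$ and $s$. If $\Delta\le1/2$, Proposition~\ref{prop:mellin}(i) and $|H(s)|\le1$ give $|\widehat H(s)-H(s)|\le14\Delta$. If $\Delta>1/2$, the same bound is trivial. Put $W(s)=\Gamma(2\sigma+1)^{1/2}/|\Gamma(s+1)|$. Then $W(s)\ge1$ and $W(s-1)\le|s|W(s)$. So \eqref{eq:F} and Proposition~\ref{prop:mellin}(ii) yield
\begin{equation}\label{eq:Herr}
\E\big[\id_{\mathcal A}|\widehat H(s)-H(s)|^2\big]\le C\kappa\,e^{C\sqrt{|s|}}\,W(s)^2/n .
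\end{equation}

\noindent\textit{Step 2.} We claim that $|Q_j(s)|W(s)\le C(j+1)^C$ on $\mathcal C_j$. By conjugation we may assume $\Im s\ge0$. Write $w=s-5/2=a+\ic b$. For some $\phi\in[0,\pi/2]$,
\[
w=2j\cos\phi\,e^{\ic\phi},\qquad w-j=je^{2\ic\phi},\qquad |w|/j=2\cos\phi,\qquad a=|w|\cos\phi .
\]
By continuity we may take $0<\phi<\pi/2$. Let $\Theta(w)=\Re(w\log w-w)=a\log|w|-b\phi-a$, and let $\chi=a\log(2\cos\phi)+b\phi$. Stirling's formula in the right half-plane gives
\[
\log W(s)=a\log(2a)-a-\Theta(w)+O(\log(j+1))=\chi+O(\log(j+1)).
\]
For $0\le k\le j$ we have $|s-k|\ge\max(1/2,|\sigma-k|)$, so $\sum_k|s-k|^{-1}\le C\log(j+1)$. For $u\in[k,k+1]$ we have $\log|w-u|\le\log|s-k|+7/(2|s-k|)$. Therefore
\[
\sum_{k=0}^j\log|s-k|+C\log(j+1)\ge\int_0^j\log|w-u|\,du=\Theta(w)-\Theta(w-j)=\chi+j\log j-j .
\]
Hence $\log|Q_j(s)|\le-\chi+C\log(j+1)$, and the claim follows.

\smallskip\noindent\textit{Step 3.} The residue of $Q_j$ at $k$ is $(-1)^k\binom jk$, and the poles inside $\mathcal C_j$ are those with $k\ge3$. Since $H(0)=1$ and $H(1)=1/2$, replacing $\widehat H$ by $H$ in \eqref{eq:muhat} gives $\int_0^1(1-y)^jh(y)dy=\mu_j$. On $\mathcal C_j$ we have $\sigma\ge5/2$ and $|s|\le2j+3$. Now \eqref{eq:momA} follows from \eqref{eq:Herr}, Step 2 and Minkowski's integral inequality.
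\end{proof}

\section{Proof of Theorem \ref{th:upper}}\label{app:upper}

Let $\Lambda=\{y\in\mathbb C:|y|<1,\ |1-y|<1\}$ and $\mathbb S=\{z\in\mathbb C:|\Im z|<\pi/2\}$. Define
\[
\vartheta(z)=\frac13\int_0^z\frac{du}{\cosh u},\qquad\omega(z)=\frac12+\frac{\sqrt3}2\tan\vartheta(z).
\]
The Gudermannian function $3\vartheta$ maps $\mathbb S$ conformally onto the strip $\{|\Re w|<\pi/2\}$, and $\cos3\vartheta=1/\cosh z$. The tangent maps $\{|\Re\vartheta|<\pi/6\}$ conformally onto the lens bounded by the two circular arcs that join $\pm\ic$ through $\pm1/\sqrt3$. So $\omega$ maps $\mathbb S$ conformally onto $\Lambda$. It maps $\R$ onto $(0,1)$, and $\omega(-z)=1-\omega(z)$. We denote its inverse by $\zeta$.

With $p=\omega(1-\omega)$, we find $p=\cos3\vartheta/(4\cos^3\vartheta)$, $1-p=3/(4\cos^2\vartheta)$ and $\omega'=\cos3\vartheta/(2\sqrt3\cos^2\vartheta)$. Hence
\begin{equation}\label{eq:conf}
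\omega'^{\,2}=\frac{p^2}{1-p},\qquad\frac p{1-p}=\frac1{3\cosh z\cos\vartheta},\qquad\cosh^2z=\frac{4(1-p)^3}{27p^2}.
\end{equation}
In particular $\zeta'(1/2)=2\sqrt3$. Using the last identity when $|p|\le1/2$, we obtain on $\mathbb S$
\begin{equation}\label{eq:end}
|\omega(z)|^{-1}\le|p|^{-1}\le8e^{|\Re z|}.
\end{equation}

The function $T=\arcsin(2\omega-1)$ is holomorphic on $\mathbb S$, real on $\R$, and satisfies $T'^{\,2}=p/(1-p)$. On $\R$ we have $p\le1/4$, so $|T'|\le1/\sqrt3$. By \eqref{eq:conf}, $T'$ is bounded on $|\Im z|\le1$, so $T''$ is bounded on $|\Im z|\le1/2$. There is thus an absolute constant $C_0$ such that $|\Im T(z)|\le b/\sqrt3+C_0b^2$ whenever $|\Im z|\le b\le1/2$.

We use Bernstein's inequality: a polynomial $P$ of degree $k$ satisfies $|P(\frac{1+\sin w}2)|\le e^{k|\Im w|}\sup_{[0,1]}|P|$ for all $w\in\mathbb C$. It gives
\begin{equation}\label{eq:bern}
|P(\omega(z))|\le\exp\big(k(b/\sqrt3+C_0b^2)\big)\sup_{[0,1]}|P|\qquad\text{for }|\Im z|\le b\le1/2 .
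\end{equation}

\begin{lemma}\label{lem:approx}
There are absolute constants $C,c>0$ such that, for $\eps\in[\eps_n,1)$ and every even $k\le(1-\eps)m_n^*$,
\[
\rho_k:=\min_{a\in\R^{J+1}}\Big\{\Big\|\varphi_k-\sum_{j=0}^Ja_je_j\Big\|_2^2+\frac{|a|^2}n\Big\}\le C(\log n)^Cn^{-c\eps^2}.
\]
\end{lemma}

\begin{proof}
Set
\[
b=\frac{\eps}{4\pi(1+C_0)},\qquad\eta=\frac{b^4}2,\qquad\tau=\Big(1-\frac\eps2\Big)\frac{\log n}\pi .
\]

\noindent\textit{Step 1: dilation.} Let $P(y)=(2k+1)^{-1/2}\varphi_k\big(\frac12+(1+\eta)(y-\frac12)\big)$. Since $\cosh(b^2)\ge1+\eta$, Bernstein's inequality gives $\sup_{[0,1]}|P|\le e^{kb^2}\le n^{b^2}$. The function $\Phi=P\circ\omega$ is even. By \eqref{eq:bern} and $k/\sqrt3\le(1-\eps)(\log n)/\pi$,
\begin{equation}\label{eq:gain}
e^{-\tau b}\sup_{|\Im z|\le b}|\Phi(z)|\le n^{(1+C_0)b^2-b\eps/(2\pi)}=n^{-b\eps/(4\pi)} .
\end{equation}

\noindent\textit{Step 2: filtering.} We use the classical low-pass approximation of a function that is analytic in a strip. Let
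\[
\Phi_\tau(z)=\int_\R\Phi(u)\,\frac{\sin\tau(z-u)}{\pi(z-u)}\,e^{-(z-u)^2}du .
\]
This function is entire and even. Since $|\sin(\tau z)/z|\le\tau e^{\tau|\Im z|}$,
\[
\sup_{\mathbb S}|\Phi_\tau|\le C\tau e^{\pi\tau/2}n^{b^2}\le C(\log n)\,n^{1/2-\eps/8}=:U .
\]
For real $x$ we have $\Phi_\tau(x)=\int\Phi(x+u)e^{-u^2}(e^{\ic\tau u}-e^{-\ic\tau u})\frac{du}{2\pi\ic u}$. Move the line of integration to $\Im u=-b$. Then move the term containing $e^{\ic\tau u}$ to $\Im u=b$, which produces the residue $\Phi(x)$. By \eqref{eq:gain},
\[
\sup_\R|\Phi_\tau-\Phi|\le Cb^{-1}n^{-b\eps/(4\pi)}.
\]
Put $F(y)=\Phi_\tau\big(\zeta\big(\frac12+\frac{y-1/2}{1+\eta}\big)\big)$. Then $F(1-y)=F(y)$, and
\begin{equation}\label{eq:Fapp}
\sup_{[0,1]}\big|F-(2k+1)^{-1/2}\varphi_k\big|\le Cb^{-1}n^{-b\eps/(4\pi)} .
\end{equation}
Moreover $F$ is holomorphic and bounded by $U$ on the dilated lens, which contains $\{|y|\le\varrho,\ |1-y|\le\varrho\}$ for $\varrho=1+\eta/4$.

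\smallskip\noindent\textit{Step 3: separation of singularities} (in the manner of Aronszajn \cite{Ar}). The boundary of the last set consists of an arc $\mathcal L$ of the circle $|z|=\varrho$ and of its image under $z\mapsto1-z$. For $y\in[0,1]$, Cauchy's formula and the symmetry of $F$ give
\[
F(y)=f(y)+f(1-y),\qquad f(y)=\frac1{2\pi\ic}\int_{\mathcal L}\frac{F(z)}{z-y}dz=\sum_{j\ge0}f_jy^j,\qquad|f_j|\le U\varrho^{-j}.
\]
So $F=\sum_j2f_je_j$ on $[0,1]$. Since $\eta\ge c(\log n)^{-2/5}$, we have $J\eta\ge c(\log n)^{11/10}$, and hence $\sum_{j>J}|f_j|\le CU/n$. Choose $a_j=2\sqrt{2k+1}\,\Re f_j$ for $j\le J$. Then $|a|^2/n\le C(\log n)^Cn^{-\eps/4}$, and \eqref{eq:Fapp} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:upper}]
Let $\theta_k=\langle h,\varphi_k\rangle$. For odd $k$ we have $\hat\theta_k=\theta_k=0$. Let $k$ be even, and define $Af=(\langle e_j,f\rangle)_{j\le J}$. Then $Ah=\mu$ and $\tilde h=A^\top(AA^\top+n^{-1}I)^{-1}\hat\mu$. Thus $\langle\tilde h,\varphi_k\rangle=a\cdot\hat\mu$ with $a=(AA^\top+n^{-1}I)^{-1}A\varphi_k$, and this vector is the minimizer in Lemma~\ref{lem:approx}. Since $|\theta_k|\le\sqrt{2k+1}$, truncation can only reduce the error, so
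\[
|\hat\theta_k-\theta_k|\le|a\cdot(\hat\mu-\mu)|+|\langle\varphi_k-A^\top a,h\rangle|\le\sqrt{\rho_k}\,\big(\sqrt n\,|\hat\mu-\mu|+B\big).
\]
By \eqref{eq:momA}, $\E[\id_{\mathcal A}(\hat\theta_k-\theta_k)^2]\le C\kappa e^{C\sqrt J}\rho_k$. Now $\sqrt J=O((\log n)^{3/4})$, whereas $\eps^2\log n\ge(\log n)^{4/5}$. So $e^{C\sqrt J}$ and all powers of $\log n$ are absorbed by halving $c$. On the complement of $\mathcal A$ we use $(\hat\theta_k-\theta_k)^2\le4(2k+1)$. Summing over $k\le m$ gives
\begin{equation}\label{eq:general}
\E\|\hat h_{n,m}-h\|_2^2\le\|h-\Pi_mh\|_2^2+C\kappa\,n^{-c\eps^2}+4(m+1)^2\,\Pp(\mathcal A^c).
\end{equation}
Under (S), this is the theorem.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{app:main}

\subsection*{Upper bound}

\begin{lemma}\label{lem:bias}
As $m\to\infty$, $\|f-\Pi_mf\|_2\le(1+o(1))(2m)^{-\beta}|f|_\beta$, uniformly in $f$.
\end{lemma}

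\begin{proof}
Fix $\delta\in(0,1)$, and let $m\ge\beta$ and $\Omega=2(1-\delta)m$. Let $F$ be an extension of $f$, and put $I^2=\frac1{2\pi}\int|\xi|^{2\beta}|F^*|^2$. The part of $F$ with frequencies $|\xi|>\Omega$ has norm at most $\Omega^{-\beta}I$.

For $|\xi|\le\Omega$, let $d(\xi)$ be the uniform distance on $[0,1]$ from $y\mapsto e^{-\ic\xi y}$ to the polynomials of degree at most $m$. A function that is holomorphic and bounded by $U$ in the Bernstein ellipse of parameter $e^b$ lies within $2Ue^{-mb}/(e^b-1)$ of these polynomials \cite[Theorem 8.2]{Tr}. Here $U\le e^{(1-\delta)m\sinh b}$, so a small fixed $b$ gives $d(\xi)\le Ce^{-cm}$. For $|\xi|\le1$, Taylor's formula gives $d(\xi)\le|\xi|^\beta/(m+1)!$. Hence $d(\xi)\le Ce^{-cm}|\xi|^\beta$ for all $|\xi|\le\Omega$. By the Cauchy--Schwarz inequality,
\[
\|f-\Pi_mf\|_2\le\Omega^{-\beta}I+\frac1{2\pi}\int_{|\xi|\le\Omega}|F^*(\xi)|\,d(\xi)\,d\xi\le\big(\Omega^{-\beta}+C\sqrt m\,e^{-cm}\big)I .
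\]
Take the infimum over $F$, then let $m\to\infty$ and $\delta\to0$.
\end{proof}

For $m\ge2r$ we have $\Pi_mb_r=b_r$. Hence $\|h-\Pi_mh\|_2\le(1+o(1))L(2m)^{-\beta}$ on $\mathcal S_r(\beta,L)$. Every density satisfies $\|\Pi_mh\|_2\le m+1$, so fixing one large $m$ shows that $\mathcal S_r(\beta,L)\subset\mathcal H(B)$ for some $B$. Theorem~\ref{th:upper} with $\eps=\eps_n$ now gives the upper bound, since its remainder is $C\exp(-c(\log n)^{4/5})$ and $2m_n\sim(2\sqrt3/\pi)\log n$.

\subsection*{Lower bound}
Let $N_0$ be the stationary density for the kernel $b_r$, and let $q_0(x)=\int_0^1b_r(y)N_0(x/y)dy/y$ be the corresponding density of $\gamma X$. Put $r'=\max(r,1)$.

\begin{lemma}\label{lem:base}
The function $N_0$ extends holomorphically to $\Re z>0$, with $|N_0(z)|\le C|z|^{r'}e^{-\Re z}$. Moreover $q_0(x)\ge c\,x^r(1+x)^{-2r-1}e^{-x}$ for $x>0$.
\end{lemma}

\begin{proof}
For $r=0$ we have $N_0(z)=ze^{-z}$. Let $r\ge1$. Consider the Banach space of functions that are holomorphic on $\Re z>0$ and of class $\mathcal C^r$ up to the boundary, with the norm $\max_{j\le r}\sup_ze^{\Re z}|f^{(j)}(z)|$. On this space, the commuting operators
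\[
S_kf(z)=\int_0^1y^{k-1}b_r(y)f(z/y)dy,\qquad k\ge1,
\]
have norms at most $H(k-1-r)$. The sum of these bounds is $\int_0^1y^{-r}b_r(y)dy/(1-y)<\infty$. So the product $\prod_k\frac{I-S_k}{1-H(k)}$ converges in operator norm.

The operator $S_k$ multiplies the Mellin transform by $H(s+k)$. By \eqref{eq:prod}, the product therefore maps $e^{-z}$ to an extension of $N_0$. Since $(S_{j+1}f)^{(j)}(0)=H(0)f^{(j)}(0)=f^{(j)}(0)$, the derivatives of $N_0$ of order $j<r$ vanish at $0$. The first bound follows from Taylor's formula when $|z|\le1$, and from the finiteness of the norm when $|z|\ge1$.

For every $r$ and $u\ge1$, \eqref{eq:perp} gives $N_0(u)\ge e^{-u}\Pp(\gamma X\le1)$. This probability is positive because $\E\gamma X=1$. The second bound follows from $q_0(x)\ge\int_{x+1}^{x+2}b_r(x/u)N_0(u)du/u$.
\end{proof}

\noindent\textit{Step 1: the two kernels.} Fix $\eps\in(0,1)$, $A>0$ and an integer $l\ge\beta$. Let $\tau=(1+\eps)(\log n)/\pi$, and define
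\[
\Psi(y)=\frac d{dy}\Big(e^{-A\zeta(y)^2}\sin\tau\zeta(y)\Big),\qquad0<y<1 .
\]
Write $p=y(1-y)$. By \eqref{eq:conf}, $\zeta'=\sqrt{1-p}/p$, so each derivative of $\zeta$ is bounded by a power of $1/p$. By \eqref{eq:end}, $e^{-A\zeta^2}$ vanishes at the endpoints faster than every power of $p$. Hence $\Psi$, extended by zero, is $\mathcal C^\infty$ on $\R$. It is symmetric, it has integral zero, and $|\Psi|\le C\tau p^r$.

For each $j\geq 0$, we have $\Psi^{(j)}=\tau^{j+1}e^{-A\zeta^2}\zeta'^{\,j+1}\sin(\tau\zeta+(j+1)\pi/2)+O(\tau^j)$ uniformly. By the Riemann--Lebesgue lemma,
\[
\|\Psi^{(j)}\|_2^2\sim\tfrac12\tau^{2j+2}I_j,\qquad I_j=\int_\R e^{-2Az^2}\omega'(z)^{-2j-1}dz .
\]
The number $\Omega_A=(I_l/I_0)^{1/(2l)}$ tends to $1/\omega'(0)=2\sqrt3$ as $A\to\infty$. Define
\[
\psi=\frac{L\,\Psi}{\|\Psi\|_2^{1-\beta/l}\,\|\Psi^{(l)}\|_2^{\beta/l}},\qquad h_\pm=b_r\pm\psi .
\]
H\"older's inequality in the Fourier domain gives $|\psi|_\beta\le L$. Moreover
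\begin{equation}\label{eq:psi}
\|\psi\|_2\sim L(\tau\Omega_A)^{-\beta},\qquad|\psi|\le C\tau^{-\beta}p^r,\qquad|\psi'|\le C\tau .
\end{equation}
So for large $n$, the functions $h_\pm$ are $\mathcal C^\infty$ kernels in $\mathcal S_r(\beta,L)$, and their derivatives of order less than $r$ vanish at $0$.

\smallskip\noindent\textit{Step 2: one division.} Let $F$ be holomorphic on $\Lambda$ with $|F(y)|\le|y|^{-r'-1}$. Then
\[
\int_0^1F\Psi\,dy=\int_\R F(\omega(z))\,e^{-Az^2}\big(\tau\cos\tau z-2Az\sin\tau z\big)dz .
\]
Move the terms containing $e^{\pm\ic\tau z}$ to the lines $\Im z=\pm b$, and let $b\uparrow\pi/2$. In view of \eqref{eq:end}, the integral is $O(\tau e^{-\pi\tau/2})$. Hence $|\int_0^1F\psi\,dy|\le Cn^{-(1+\eps)/2}$, with $C$ independent of $F$.

On $\Lambda$ we have $\Re(1/y)>1/2$, so Lemma~\ref{lem:base} gives $|y^{-1}N_0(x/y)|\le Cx^{r'}e^{-x/2}|y|^{-r'-1}$. Let $q_\pm$ be the density of $\gamma X$ when $\gamma\sim h_\pm$ and $X\sim N_0$. We obtain
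\[
|q_\pm(x)-q_0(x)|=\Big|\int_0^1\psi(y)N_0(x/y)\frac{dy}y\Big|\le Cn^{-(1+\eps)/2}x^{r'}e^{-x/2}.
\]
With the lower bound on $q_0$, this gives
\[
d_H^2(q_0,q_\pm)\le\int_0^{4\log n}\frac{(q_\pm-q_0)^2}{q_0}+\int_{4\log n}^\infty|q_\pm-q_0|\le C(\log n)^Cn^{-1-\eps}.
\]

\noindent\textit{Step 3: the stationary laws.} Let $\mathcal T_\pm$ be the Markov kernel $x\mapsto\gamma x+E$ with $\gamma\sim h_\pm$, and let $N_\pm$ be its invariant density. Markov kernels contract $d_H$. Hence $d_H(N_0,\mathcal T_\pm N_0)\le d_H(q_0,q_\pm)$, and by the triangle inequality $d_H(N_0,\mathcal T^k_\pm N_0)\le k\,d_H(q_0,q_\pm)$.

Both $\mathcal T_\pm^kN_0$ and $N_\pm$ are laws of $E_0+\gamma_1E_1+\dots+\gamma_1\cdots\gamma_kZ$, with $Z\sim N_0$ and $Z\sim N_\pm$ respectively. In both cases $\E Z=2$. The laws of $E_0+a$ and $E_0+a'$ are within $|a-a'|$ in total variation, so $d_{TV}(\mathcal T_\pm^kN_0,N_\pm)\le4\cdot2^{-k}$. Taking $k=\lceil4\log n\rceil$ and using $d_H^2\le2d_{TV}$, we get $n\,d_H^2(N_0,N_\pm)\to0$. Therefore
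\begin{equation}\label{eq:tv}
d_{TV}(N_+^{\otimes n},N_-^{\otimes n})\le\sqrt n\,d_H(N_+,N_-)\to0 .
\end{equation}

\noindent\textit{Conclusion.} Let $\Pp_\pm$ be the laws of the sample under $h_\pm$. For any estimator $\check h$, we have $\|\check h-h_+\|_2^2+\|\check h-h_-\|_2^2\ge2\|\psi\|_2^2$. Integrating against $\min(\Pp_+,\Pp_-)$ gives
\begin{equation}\label{eq:two}
\max_\pm\E_\pm\|\check h-h_\pm\|_2^2\ge\|\psi\|_2^2\,\big(1-d_{TV}(\Pp_+,\Pp_-)\big).
\end{equation}
Use \eqref{eq:psi} and \eqref{eq:tv}, then let $A\to\infty$ and $\eps\to0$. This proves the lower bound for $h$. By \eqref{eq:gh}, the same argument applies to $g$, with $\|\psi\|_2^2/2$ in place of $\|\psi\|_2^2$.\qed

\section{Proof of Theorem \ref{th:pop}}\label{app:pop}

\begin{proof}[Proof of (i)]
We check \eqref{eq:F}. Fix $s$ with $\sigma\ge1$, and let $f(x)=x^s-\M(s)$.

\smallskip\noindent\textit{Step 1.} We show that
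\begin{equation}\label{eq:erg}
|P_tf(x)|^2\le v(s)\,e^{x-t},\qquad P_t|f|^2(x)\le v(s)\,e^{x}.
\end{equation}
Let $I_t=\int_0^tG_udu$, and let $X'\sim N$ be independent of $G$. Then $P_tf(x)=\E[(I_t+G_tx)^s-(I_t+G_tX')^s]$, so
\[
|P_tf(x)|\le|s|\,\E\big[G_t\,(I_t+x+X')^\sigma\big].
\]
Under the probability with density $e^{t/2}G_t$, the factors arrive at rate $1/2$ and have density $2yh(y)$. Thus $I_t$ is dominated by the stationary variable $\tilde X$ associated with these parameters. The recursion of Proposition~\ref{prop:mellin}(i) gives
\[
\E\tilde X^k=2^kk!\prod_{j=1}^k\big(1-2H(j+1)\big)^{-1}\le2^kk!\,e^{C\sqrt k}.
\]
For the inequality we used $H(j)\le B/\sqrt{2j+1}$ and $1-2H(j+1)\ge1-2H(2)=2\int_0^1y(1-y)h(y)dy\ge c(B)$.

By Proposition~\ref{prop:mellin}(ii), $\E X^k\le k!\,e^{4B\sqrt k}$, and so $\E e^{X/2}\le C$. The binomial formula then gives
\[
\E(\tilde X+x+X')^k\le C2^kk!\,e^{C\sqrt k}e^{x/2},\qquad\E(X+x)^k\le k!\,e^{C\sqrt k}e^x .
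\]
Take $k=\lceil\sigma\rceil$ in the first bound and use $(2^kk!)^2\le(2k+1)!$. Take $k=\lceil2\sigma\rceil$ in the second bound and note that $Y^x_t$ is stochastically dominated by $X+x$. This proves \eqref{eq:erg}.

\smallskip\noindent\textit{Step 2.} By \eqref{eq:erg}, $|J_u(x)|\le v(s)e^{x/2-u}$. Since $\E e^{Y^x_u/2}\le Ce^{x/2}$, the right-hand side of \eqref{eq:m2} is at most $v(s)e^{Rt}$ for $x\le x_0$. The $K$ families are independent, so \eqref{eq:m1} and \eqref{eq:erg} give
\[
\E\Big|\sum_{i\in V_t}f(x_i(t))\Big|^2\le v(s)\big(Ke^{Rt}+K^2\big)\le v(s)\frac{(Ke^{Rt})^2}n,\qquad\E\sum_{i\in V_t}|f(x_i(t))|^2\le v(s)Ke^{Rt}.
\]
Given the population, the second moment of $\widehat\M(s)-\M(s)$ is at most
\[
\Big|\frac1{|V_t|}\sum_{i\in V_t}f(x_i(t))\Big|^2+\frac1{n|V_t|}\sum_{i\in V_t}|f(x_i(t))|^2 .
\]
So for $\delta\in(0,1)$, \eqref{eq:F} holds with $\mathcal A=\{|V_t|\ge\delta Ke^{Rt}\}$ and $\kappa=\delta^{-2}$.

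The size of each family is geometric with mean $e^{Rt}$, so it is at most $2\delta e^{Rt}$ with probability at most $2\delta$. On $\mathcal A^c$ this happens for at least $K/2$ families. By Markov's inequality, $\Pp(\mathcal A^c)\le4\delta$. It remains to take $\delta=n^{-c\eps^2/3}$ in \eqref{eq:general} and to reduce $c$.
\end{proof}

\begin{proof}[Proof of (ii)]
In our units, $t\ge20\log n$. By (i), \eqref{eq:tv} and \eqref{eq:two}, it suffices to show that for $h=h_\pm$ the law of the sample is within $o(1)$ of $N^{\otimes n}$ in total variation.

\smallskip\noindent\textit{Step 1: one lineage.} Let $x\le x_0+t$. Run $Y^x$ and a stationary copy with the same jumps up to time $t/4$. Their distance $D$ at that time satisfies $\E D\le e^{-t/8}(x+2)$. The next jump occurs after an independent exponential time $E$, which exceeds $t/4$ with probability $e^{-t/4}$. Just before this jump, the two sizes $a\le a'$ satisfy $1-a/a'\le\min(1,D/E)\le(D/E)^{1/2}$.

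The laws of $\gamma a$ and $\gamma a'$ are within $(\|h\|_\infty+\|h'\|_\infty)(1-a/a')$ in total variation, and $\|h\|_\infty+\|h'\|_\infty\le C\log n$ by \eqref{eq:psi}. Coupling the two factors optimally, we get
\begin{equation}\label{eq:one}
d_{TV}\big(P_{t/2}(x,\cdot),N\big)\le e^{-t/4}+C(\log n)\sqrt{1+t}\,e^{-t/16}=o(1/n).
\end{equation}

\noindent\textit{Step 2: the sample.} We condition on the population at time $t/2$. Its cells have sizes at most $x_0+t$. Their number $K'$ is at least $n^3$ with probability at least $1-n^{-2}$, and we work on this event. Let $\nu=e^{Rt/2}$ and $(K')_n=K'(K'-1)\cdots(K'-n+1)$, so that $(K')_n\sim K'^{\,n}$.

For a Borel set $\mathcal D\subset\R_+^n$, let $\Sigma(\mathcal D)$ be the number of $n$-tuples of cells of $V_t$ that have distinct ancestors at time $t/2$ and whose sizes form a point of $\mathcal D$. By \eqref{eq:m1} and \eqref{eq:one},
\[
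\E\Sigma(\mathcal D)\ge(K')_n\,\nu^n\big(N^{\otimes n}(\mathcal D)-o(1)\big).
\]
Let $\mathcal B=\{|V_t|\le(1+n^{-5/4})K'\nu\}$. We have $\E[\Sigma(\R_+^n)\id_{\mathcal B^c}]=(K')_n\nu^n\,\Pp^*(\mathcal B^c)$, where under $\Pp^*$ the $K'$ geometric family sizes are independent and $n$ of them are size-biased. Under $\Pp^*$, the variable $|V_t|$ has mean at most $(K'+n)\nu$ and variance at most $2K'\nu^2$. Chebyshev's inequality gives $\Pp^*(\mathcal B^c)=O(n^{5/2}/K')=o(1)$. Since $(1+n^{-5/4})^n\to1$, we conclude that
\[
\Pp\big((X_1,\dots,X_n)\in\mathcal D\big)\ge\E\big[|V_t|^{-n}\,\Sigma(\mathcal D)\,\id_{\mathcal B}\big]\ge N^{\otimes n}(\mathcal D)-o(1).
\]
The bound is uniform in $\mathcal D$, which completes the proof.
\end{proof}

\end{document}
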